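\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\def\id{\mathop{\rm id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cX{\mathcal X}
\def\cO{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{ex}{Example}
\newenvironment{example}{\begin{ex}\rm}{\end{ex}}

\title{On a class of triad mappings of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler's triad maps are extended to every genus $g$. An arbitrary generic
linear system of matrices defines three involutions in dimension $g(g+2)$
which satisfy Adler's identity and share $g(g+1)$ rational invariants. Their
pairwise products are Liouville integrable and act as shifts on
hyperelliptic Jacobians. The degrees of all iterates are found exactly.
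Already for $g=1$ the family has 27 parameters instead of 15.
\end{abstract}

%-------------------------------------------------------------------------------
\section{Introduction}

A quadratic form which vanishes on a hyperplane splits into two linear
factors, and so it determines a second hyperplane rationally. For binary
forms this is the exchange of roots behind the QRT maps \cite{QRT}. Adler
\cite{Adler} used this exchange in dimension three. He took two arbitrary
ratios $I,J$ of polynomials of degree one in each of $x,y,z$, and defined an
involution $R_i$ by keeping $I$, $J$ and the $i$-th variable fixed. His
theorem is the identity $R_1R_2R_3=R_3R_2R_1$, which makes the triad maps
$R_iR_j$ commute. The invariant curves are elliptic. Kassotakis
\cite{Kassotakis} gave explicit formulas and an invariant measure, and proved
Liouville integrability. A single invariant curve with its three involutions
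also appears in the work of Bhargava and Ho \cite{BH} on
$2\times2\times2\times2$ matrices.

Several routes lead beyond these maps. One can add variables
\cite{Adler,Kassotakis}, as Tsuda \cite{Tsuda} did for the QRT maps. The
coefficients then remain arbitrary, but no new invariants are provided, and
integrability is expected only in special cases (see \cite{DSW} for a recent
one). One can stay in dimension three and use pencils or nets of quadrics
\cite{ASW,AS}, which again gives invariant curves of genus one. Finally,
there are maps which act as shifts on hyperelliptic Jacobians, such as the
B\"acklund transformations of \cite{KV} and the generalized QRT maps of Nagao
and Yamada \cite{NY}. These start from a Lax matrix or a spectral curve of
prescribed shape, and in \cite{NY} the number of parameters is linear in the
genus.

In this paper we extend the triad maps to higher dimensions while keeping
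both the arbitrary coefficients and the integrability. The variables $x,y,z$
become maximal isotropic subspaces of two quadratic forms in $2g+2$
variables, and the invariants are found from a linear system with about
$3g^4$ free parameters. We prove Adler's identity for this family and show
that the level sets are Jacobians of genus $g$ (Theorem \ref{th:main}). For
generic coefficients we compute the degrees of all iterates, which shows that
there are no other identities (Theorem \ref{th:deg}). We also prove Liouville
integrability and show that there are no other invariants (Theorem
\ref{th:int}). For special coefficients the lattice of commuting maps grows
from rank $2$ to rank $2g+4$ (Theorem \ref{th:rank}). Adler's maps are a
proper subfamily of the case $g=1$.

The group law used on each level set is classical. It is due to Reid and
Donagi \cite{Reid,Donagi}, and it has been applied to billiards, for instance
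in \cite{DR}. The reading of a QRT map as a motion along the generators of a
quadric can be found in \cite{ASW}. What is new here is the family of
birational maps into which these level sets are assembled, and its global
properties. Members with singular generic level sets are not studied.

%-------------------------------------------------------------------------------
\section{The triad mapping of genus $g$}

Fix $g\ge1$ and put $n=g+1$, $r=n(n-1)$. Let $U,W$ be complex spaces of
dimension $2n$ with nondegenerate symmetric forms $(\cdot,\cdot)$. An
$n$-dimensional isotropic subspace is called a {\em generator}. Generators
form two families, the {\em rulings}, each of dimension $r/2$. An isotropic
subspace of dimension $n-1$ lies in exactly one generator of each ruling. Let
$S_1,S_2$ be the rulings of $U$ and $S_3$ one ruling of $W$. The phase space
is
\[
 M=\{(x,y,z)\in S_1\times S_2\times S_3:\ \dim\ell=n-1\},\qquad \ell=x\cap y.
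\]
It is a smooth rational projective variety of dimension $r+g=g(g+2)$, and its
points are the same as pairs $(\ell,z)$. For $g=1$ it is $(\PP^1)^3$.

To an operator $A:U\to W$ with adjoint $A^*$ we attach
\[
 F_A=\{(x,y,z)\in M:\ A\ell\subset z\},\qquad \chi(s)=\det(s-A^*A).
\]
We call $A$ {\em regular} if the roots of $\chi$ are distinct and nonzero.
The set $F_A$ is the zero locus of the section which $A$ induces in the
bundle $E=\Hom(\ell,W/z)=\ell^*\otimes z^*$ of rank $r$.

Now let $\cA$ be a space of operators
$A=\lambda_0A_0+\dots+\lambda_rA_r$ of dimension $r+1$. At a point $m\in M$
the condition $A\ell\subset z$ is a system of $r$ linear equations for
$\lambda$. On the open set $M^\circ$ where $\cA\to E_m$ is onto, Cramer's
rule gives a unique solution $\lambda(x,y,z)\in\PP^r$. We call $\cA$
{\em admissible} if this solution is a regular operator for some
$m\in M^\circ$. This is a Zariski open condition. It is satisfied if $A_0$ is
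regular, $m\in F_{A_0}$, and $A_1,\dots,A_r$ induce a basis of $E_m$. Hence a
generic $\cA$ is admissible. The three mappings are defined by the equations
\begin{equation}\label{R}
\begin{aligned}
 R_1:&\quad \lambda(x,y',z')=\lambda(x,y,z),\\
 R_2:&\quad \lambda(x',y,z')=\lambda(x,y,z),\\
 R_3:&\quad \lambda(x',y',z)=\lambda(x,y,z).
\end{aligned}
\end{equation}

We need the theorem of Reid and Donagi, in the form proved over an arbitrary
field by Wang \cite[\S2.2]{Wang}. Let $K$ be a field of characteristic zero
and $Q_s=Q_0-sQ_\infty$ a pencil of quadratic forms on $K^{2g+2}$ such that
$\det Q_s$ has $2g+2$ distinct roots. The rulings of its members are the
points of a curve $C$ of genus $g$, a double cover of the $s$-line branched
at these roots. Let $F$ be the variety of $g$-dimensional subspaces which are
isotropic for the whole pencil. For $c\in C$ and $\ell\in F$, the generator
of the ruling $c$ through $\ell$ meets the base locus of the pencil in two,
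possibly equal, elements $\ell$ and $\tau_c\ell$ of $F$. The theorem says
that $\tau:C\times F\to F$ is a morphism over $K$, that $F$ is a principal
homogeneous space of $\Jac C$ over $K$, and that
\begin{equation}\label{RD}
 \tau_c(\ell+\theta)=\tau_c\ell-\theta\quad(\theta\in\Jac C),\qquad
 \tau_c\tau_{c'}\ell=\ell+[c-c'].
\end{equation}

\begin{theorem}\label{th:main}
Let $\cA$ be admissible. At a generic point, each system (\ref{R}) has
exactly one solution other than the point itself. The resulting maps are
birational and satisfy
\begin{equation}\label{Rid}
 R_1^2=R_2^2=R_3^2=\id,\qquad R_1R_2R_3=R_3R_2R_1.
\end{equation}
The $r$ invariants $\lambda_j/\lambda_0$ are functionally independent. The
closure $F_A$ of a generic level set is isomorphic to the Jacobian of the
curve $C:\ \mu^2=\chi(s)$, and $R_iR_j$ acts on it as the shift by
$[c_i-c_j]$. Here $c_1,c_2$ are the points over $s=\infty$ and $c_3$ is a
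point over $s=0$.
\end{theorem}
\begin{proof}
For a regular $A$ put $Q_\infty(u)=(u,u)$ and $Q_0(u)=(Au,Au)$, so that
$\det Q_s$ is a constant multiple of $\chi(s)$. The inclusion
$A\ell\subset z$ means that $\ell$ is isotropic for $Q_0$ and that $A^{-1}z$
is the generator of $Q_0$ through $\ell$ in the ruling $A^{-1}S_3$. Thus
$F_A\cong F$. Let $c_1,c_2,c_3$ be the rulings $S_1$, $S_2$, $A^{-1}S_3$. To
fix $x$, $y$ or $z$ is to fix the generator through $\ell$ in the ruling
$c_1$, $c_2$ or $c_3$. So the points of $F_A$ with the same $i$-th coordinate
as $\ell$ are $\ell$ and $\tau_{c_i}\ell$. They are distinct for generic
$\ell$, by (\ref{RD}).

The fibre of $\lambda:M^\circ\to\PP^r$ over a regular $A$ is
$F_A\cap M^\circ$. If it is not empty, it is dense in $F_A$ and has dimension
$g=\dim M-r$. Hence $\lambda$ is dominant, and $M$ is birational to the total
space of the family $F_A$. The points $c_i$ are defined over the field $K$ of
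rational functions on $\PP^r$, so the maps $R_i=\tau_{c_i}$ are birational
involutions of $M$. By (\ref{RD}), the products $R_1R_2$ and $R_2R_3$ are
shifts, and therefore they commute. This reads $R_1R_3=R_2R_3R_1R_2$.
Multiplying by $R_3R_2$ on the left and by $R_3$ on the right gives
(\ref{Rid}).
\end{proof}

Thus each $k\in\ZZ^3$ with $k_1+k_2+k_3=0$ defines a map
\[
 T^k=(R_1R_3)^{k_1}(R_2R_3)^{k_2}:\quad \ell\mapsto\ell+[k_1c_1+k_2c_2+k_3c_3],
\]
and all these maps commute.

The involutions have a short matrix form. Take $U=W=\CC^n\oplus\CC^n$ with
$(u,u)=2u_1^\top u_2$. A chart on $M$ is given by two skew-symmetric
$n\times n$ matrices $X,Z$ and a point $[p]\in\PP^{n-1}$:
\[
 x=\{(v,Xv)\},\quad \ell=\{(v,Xv):p^\top v=0\},\quad
 y=\ell+\CC(0,p),\quad z=\{(v,Zv)\}.
\]
Write $A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta
\end{smallmatrix}\right)$, where the blocks are linear in $\lambda$. The
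condition $A\ell\subset z$ becomes
\begin{equation}\label{Phi}
 \Phi:=\gamma+\delta X-Z\alpha-Z\beta X=qp^\top,
\end{equation}
a linear system for $\lambda$ and $q\in\CC^n$. Put
$u\wedge v=uv^\top-vu^\top$ and
\[
 P=\alpha+\beta X,\quad N=\delta-Z\beta,\quad
 w=(P^\top)^{-1}p,\quad e=Np,\quad b=\beta p.
\]
Then, for generic coefficients,
\begin{equation}\label{expl}
\begin{aligned}
 R_1(X,p,Z)&=\bigl(X,\ P^\top q,\ Z+q\wedge w\bigr),\\
 R_2(X,p,Z)&=\Bigl(X+\frac{(P^\top e)\wedge p}{b^\top e},\ p,\
                   Z+\frac{e\wedge w}{b^\top w}\Bigr),\\
 R_3(X,p,Z)&=\bigl(X+p\wedge N^{-1}q,\ N^{-1}q,\ Z\bigr).
\end{aligned}
\end{equation}
Indeed, increments $\Delta X,\Delta Z$ change $\Phi$ by
$N\Delta X-\Delta Z(P+\beta\Delta X)$. In the first and third lines the new
values of $\Phi$ are $w(P^\top q)^\top$ and $e(N^{-1}q)^\top$, as (\ref{Phi})
requires. In the second line let $p^\top v=0$ and
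$\kappa=e^\top Pv/b^\top e$. Then $\Delta Xv=-\kappa p$, so $y$ does not
change. Moreover, $N\Delta Xv$ and $\Delta Z(Pv-\kappa b)$ both equal
$-\kappa e$, so $\Phi v$ remains zero. Finally, at $X=Z=0$ the values of
$\alpha,\beta,\delta,q$ are unconstrained, which shows that the denominators
and the increments are generically nonzero.

%-------------------------------------------------------------------------------
\section{The generic mapping}

In this section $\cA$ belongs to a suitable nonempty Zariski open set. We
denote the first Chern class by $\mathrm c_1$, and for a family $x$ of
generators we put $[x]=\frac12\mathrm c_1(x^*)$. The classes $H_1=[x]$,
$H_2=[y]$, $H_3=[z]$ form a basis of the Picard group of $M$. For a rational
map $\phi$, the coefficients of $\phi^*H_j$ in this basis are the degrees of
the $j$-th component of $\phi$ in $x,y,z$. For $g=1$ these are the usual
degrees. Put
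\[
 \Lambda=nH_1+nH_2+2gH_3,\qquad
 d_{12}=2,\quad d_{13}=d_{23}=n,\quad d_{ii}=0,\quad d_{ij}=d_{ji}.
\]

\begin{theorem}\label{th:deg}
For generic $\cA$ the maps $T^k$ preserve a rational volume form, and
\begin{align}
 R_i^*H_j&=2H_i-H_j+d_{ij}\Lambda,\label{degR}\\
 (T^k)^*H_j&=H_j-2\sum_ik_iH_i
   +\Bigl((k_1-k_2)^2+(2g+1)k_3^2+\sum_id_{ij}k_i\Bigr)\Lambda.\label{degT}
\end{align}
\end{theorem}
\begin{proof}
If two families of generators $x,y$ meet in a subbundle $\ell$ of rank $n-1$,
then the line bundles $x/\ell$ and $y/\ell$ are dual. Hence, for classes with
rational coefficients,
\begin{equation}\label{adj}
 \mathrm c_1(\ell^*)=[x]+[y],\qquad \mathrm c_1(x/\ell)=[y]-[x].
\end{equation}
In particular,
$\mathrm c_1(E)=n\,\mathrm c_1(\ell^*)+(n-1)\,\mathrm c_1(z^*)=\Lambda$. The
variety of isotropic $j$-planes $V\subset\CC^{2n}$ has anticanonical class
$(2n-j-1)\,\mathrm c_1(V^*)$, so also $-K_M=\Lambda$.

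{\em A model on which no divisor is contracted.} The pairs $([A],m)$ with
$A\ne0$ and $m\in F_A$ form a projective bundle over $M$. In each fibre, the
operators which are not injective on $\ell$ have codimension $2$. For the
other operators, $Ax$ is isotropic only if it lies in one of the two
generators through $A\ell$, and this has codimension $n\ge2$. The same holds
for $Ay$. We call these three loci bad.

Let $\cX\subset\PP^r\times M$ be the set of pairs with $A\in\cA$. By
Bertini's theorem, $\cX$ is smooth of dimension $\dim M$, and the bad loci
have codimension at least $2$ in it. The fibres of $\cX\to M$ are nonempty
projective spaces, so $\cX$ is irreducible. The projection is an isomorphism
over $M^\circ$. The complement of $M^\circ$ has codimension at least $2$,
since the operators generate $E$ and the $r\times(r+1)$ matrices of rank less
than $r$ have codimension $2$. Let $L$ be the hyperplane class of $\PP^r$.
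Over $M^\circ$ the exact sequence
$0\to\cO(-L)\to\cA\otimes\cO\to E\to0$ gives $L=\Lambda$. It is therefore
enough to prove (\ref{degR}) and (\ref{degT}) on $\cX$, with $L$ in place of
$\Lambda$.

Since $\cX$ is the zero locus of a section of $E(L)$, adjunction gives
\[
 K_{\cX}=K_M-(r+1)L+\mathrm c_1(E)+rL=-L.
\]
So there is a volume form $\Omega$ which has neither zeros nor poles outside
$\lambda_0=0$. On a generic fibre it induces a holomorphic $g$-form, and
(\ref{RD}) gives $R_i^*\Omega=(-1)^g\Omega$. Thus $T^k$ preserves $\Omega$.
Moreover, the Jacobian determinant of $R_i$ is nonzero wherever $R_i$ is
defined and $\lambda_0\ne0$. Any nonzero linear form can serve as
$\lambda_0$, so the involution $R_i$ contracts no divisor (this is a standard
property of relative minimal models, cf.\ \cite[Lemma 6.2]{Totaro}). Hence
the pullback of divisor classes on $\cX$ is compatible with composition.

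{\em The action of $R_1$.} Write $R_1(x,y,z)=(x,y',z')$ and $\ell'=x\cap y'$.
Remove the indeterminacy set, the bad loci and their images, all of
codimension at least $2$. The restriction of $Q_0$ to $x$ is then nowhere
zero. It is quadratic in $A$, and it is the product of two linear forms with
kernels $\ell$ and $\ell'$. So $(x/\ell)\otimes(x/\ell')\cong\cO(2L)$, and by
(\ref{adj})
\begin{equation}\label{e1}
 [y]+[y']-2[x]=2L.
\end{equation}
Let $z''$ be the generator through $A\ell'$ other than $z'$. Since
$A\ell'\cong\ell'(-L)$,
\begin{equation}\label{e2}
 [z']+[z'']=[x]+[y']+gL.
\end{equation}
The pairing $(Au,v)$ on $x\times z$ has rank one and left kernel $\ell$. If
$\hat\ell$ is its right kernel, then
$(x/\ell)\otimes(z/\hat\ell)\cong\cO(L)$. The space $\hat\ell+A\ell'$ is
isotropic. At a generic point it is not contained in $z$, because
$A\ell+A\ell'=Ax$ is not. So it is the generator through $\hat\ell$ in the
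ruling opposite to $S_3$, and it equals $z''$. By (\ref{adj}),
\begin{equation}\label{e3}
 [y]-[x]+[z'']-[z]=L.
\end{equation}
Equations (\ref{e1})--(\ref{e3}) give $[y']=2[x]-[y]+2L$ and
$[z']=2[x]-[z]+nL$. This is (\ref{degR}) for $i=1$.

{\em The other involutions.} The case $i=2$ follows by exchanging $x$ and
$y$. Up to sets of codimension $2$, the variety $\cX$ consists of the triples
$([A],x,z)$ for which the pairing on $x\times z$ has rank one, and $R_3$
exchanges the two triples with given $[A]$ and $z$. The substitution
$(A,x,z)\mapsto(A^*,z,x)$ preserves this description. It turns $R_3$ into the
map $R_1$ of the generic space $\cA^*$. Hence $R_3^*[x]=2[z]-[x]+nL$, and
likewise for $y$.

{\em The iterates.} Choose a Euclidean triangle $\xi_1\xi_2\xi_3$ with
$|\xi_i-\xi_j|^2=d_{ij}$. The functions $\eta_j=\frac12|\xi-\xi_j|^2$ and $1$
on its plane are linearly independent. By the parallelogram law, the symmetry
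$\xi\mapsto2\xi_i-\xi$ takes $\eta_j$ to $2\eta_i-\eta_j+d_{ij}$, which is
the rule (\ref{degR}). Thus $T^k$ acts as the shift by $2v$, where
$v=\sum k_i\xi_i$. Formula (\ref{degT}) now follows from
\begin{gather*}
 \eta_j(\xi+2v)=\eta_j-2\sum_ik_i\eta_i+\sum_id_{ij}k_i+2|v|^2,\\
 2|v|^2=-2\sum_{i<j}d_{ij}k_ik_j=(k_1-k_2)^2+(2g+1)k_3^2.\qedhere
\end{gather*}
\end{proof}

The quadratic form in (\ref{degT}) is positive definite. So for every $k\ne0$
the degrees of the iterates of $T^k$ grow exactly quadratically, and $T^k$
has infinite order. It follows that the involutions generate the group
$\ZZ^2\rtimes\ZZ_2$, and all their identities are consequences of
(\ref{Rid}).

Below, {\em very general} means outside a countable union of proper
subvarieties.

\begin{theorem}\label{th:int}
Let $\cA$ be generic and $k\ne0$.

{\rm(a)} The $T^k$-orbit of a very general point is Zariski dense in its
level set, which is a simple abelian variety. Every rational invariant of
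$T^k$ is a rational function of the $\lambda_j/\lambda_0$.

{\rm(b)} There is a rational Poisson structure of rank $2g$ on $M$, preserved
by all $T^k$, in which the $r=\dim M-g$ invariants commute. Thus the maps are
Liouville integrable.
\end{theorem}
\begin{proof}
Put $\lambda_0=1$ and $\chi=s^{2n}+\sum_{j<2n}\chi_js^j$. If $g\ge2$, then
$r\ge2n$, and $\chi_0,\dots,\chi_{2n-1}$ are functionally independent.
Indeed, this is an open condition on $A_0,\dots,A_r$. It holds when, in
orthonormal bases, $A_0$ is diagonal and $A_1,\dots,A_{2n}$ span the diagonal
matrices.

(a) For very general $\lambda$ the Jacobian is simple. This is trivial for
$g=1$. For $g\ge2$ the numbers $\chi_j$ are algebraically independent over
$\mathbb Q$, so $\chi$ has the full symmetric Galois group over the field
they generate. In degree at least $5$ this implies that $\Jac C$ has
endomorphism ring $\ZZ$ \cite{Zarhin}. Since $T^k$ has infinite order, the
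shift $[\sum k_ic_i]$ has infinite order for very general $\lambda$, and
hence it generates a dense subgroup. A rational invariant is therefore
constant on a very general level set. As the generic level set is
irreducible, the invariant is a rational function of $\lambda$.

(b) For $g=1$ we contract the trivector dual to $\Omega$ with $d\lambda_1$,
as in \cite{Kassotakis}. This gives an invariant bracket with Casimir
function $\lambda_1$.

For $g\ge2$ we use the usual brackets in separated variables
\cite{Vanhaecke}. The map $\ell\mapsto\ell-R_3\ell$ from $F_A$ to $\Jac C$ is
defined over $\CC(\lambda)$. By (\ref{RD}) it turns the shift by $\theta$
into the shift by $2\theta$, so it is finite and onto. At a generic point we
can thus write, in a unique way,
\[
 \ell-R_3\ell=[P_1+\dots+P_g-gc_3],\qquad P_i=(s_i,\mu_i),\quad c_3=(0,\mu_0).
\]
Complete the $\chi_j$ to local coordinates on $\PP^r$ by adding $r-2n$ of the
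$\lambda_j$. Declare all these coordinates, except $\chi_1,\dots,\chi_g$, to
be Casimir functions. Together with $s_i,\mu_i$, the Casimir functions are
local coordinates on $M$, because
$\det(\partial\mu_i/\partial\chi_j)_{i,j=1}^g=\det(s_i^j/2\mu_i)\ne0$. Define
\[
 \{s_i,\mu_j\}=s_i\delta_{ij},\qquad \{s_i,s_j\}=\{\mu_i,\mu_j\}=0.
\]
This Poisson structure has rank $2g$. It is algebraic and does not depend on
the order of the $P_i$, so it is rational.

On a symplectic leaf $\mu_0^2=\chi_0$ is constant. Put
\[
 S=\sum_i\int_{c_3}^{P_i}(\mu-\mu_0)\frac{ds}s,\qquad
 \varphi_j=\frac{\partial S}{\partial\chi_j}
          =\sum_i\int_{c_3}^{P_i}\frac{s^{j-1}ds}{2\mu},\quad j=1,\dots,g.
\]
The equation $d\,dS=0$ shows that the symplectic form
$\sum s_i^{-1}ds_i\wedge d\mu_i$ equals $\sum d\varphi_j\wedge d\chi_j$.
Hence all functions of $\lambda$ commute. By Abel's theorem, $T^k$ adds to
$\varphi_j$ the integral $a_j=\int_\Gamma s^{j-1}ds/2\mu$ over a chain
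$\Gamma$ with boundary $2\sum k_ic_i$. Its ends lie over $s=0,\infty$, so
locally its projection to the $s$-line can be kept fixed. Then
\[
 \frac{\partial a_j}{\partial\chi_l}
   =-\int_\Gamma\frac{s^{j+l-1}ds}{4\mu^3}
\]
is symmetric in $j,l$. Therefore $\sum da_j\wedge d\chi_j=0$, and $T^k$ is a
Poisson map.
\end{proof}

By (a), for $g\ge2$ no birational change of variables turns $T^k$ into a map
which acts by shifts on elliptic curves or on their products. In particular,
$T^k$ is not conjugate to a product of QRT maps and Adler's maps.

%-------------------------------------------------------------------------------
\section{Examples}

We first count parameters. The spaces $\cA$ form a Grassmannian of dimension
$(r+1)(4n^2-r-1)$, and the orthogonal groups of $U$ and $W$ have total
dimension $2n(2n-1)$. The difference is $27$, $173$, $607$ for $g=1,2,3$, and
it grows as $3g^4$. Like the number $15$ in \cite{Adler}, it counts the data
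modulo the obvious changes of variables, not birational conjugacy classes.

\begin{example}{\bf Third order mappings.}
For $g=1$ take
\[
 X=\begin{pmatrix}0&x\\-x&0\end{pmatrix},\quad
 Z=\begin{pmatrix}0&z\\-z&0\end{pmatrix},\quad
 p=\begin{pmatrix}-y\\1\end{pmatrix},
\]
with scalar $x,y,z$. The line $\ell$ is spanned by $(1,y,xy,-x)$, so
$A\ell\subset z$ is an arbitrary pair of equations of degree one in each
variable. With $\lambda=(1:-I:-J)$ they read $f_0=If_1+Jf_2$ and
$h_0=Ih_1+Jh_2$, where $f_i,h_i$ are six arbitrary polynomials of this type.
The invariants are
\[
 I=\frac{f_0h_2-f_2h_0}{f_1h_2-f_2h_1},\qquad
 J=\frac{f_1h_0-f_0h_1}{f_1h_2-f_2h_1}.
\]
Adler's family is the case $f_2=h_1=0$. In that case the component $y'$ of
$R_1$ is fractional-linear in $y$ \cite[(2.3)]{Kassotakis}. In the generic
case its degrees in $x,y,z$ are $(6,3,4)$, by (\ref{degR}). So no M\"obius
change of the variables brings the generic triad to Adler's form.
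\end{example}

\begin{example}{\bf Genus two.}
For $g=2$ each ruling is $\PP^3$, and $M$ is the product of $\PP^3$ with the
variety of incident points and planes of $\PP^3$. We obtain commuting maps in
dimension $8$ with $6$ invariants, whose level sets are abelian surfaces.
Here $\Lambda=3H_1+3H_2+4H_3$, and for generic coefficients the $z$-component
of $(R_1R_2)^j$ has degrees
\[
 (12j^2-2j,\ 12j^2+2j,\ 16j^2+1).
\]
\end{example}

\begin{example}{\bf Polynomial invariants.}
Let $\alpha,\beta,\gamma,\delta$ be constant matrices, and let $\lambda$
enter only through an $n\times g$ matrix $I$ subtracted from the first $g$
columns of $\gamma$. Put $p^\top=(-Y^\top,1)$ with $Y\in\CC^g$. Then
(\ref{Phi}) gives $g(g+1)$ cubic invariants
\[
 I=(\gamma+\delta X-Z\alpha-Z\beta X)\begin{pmatrix}1_g\\ Y^\top\end{pmatrix},
\]
and $q$ is the last column of the first factor. The whole chart lies in
$M^\circ$, so the system is admissible for generic constants. The formulas
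(\ref{expl}) now contain no implicit quantities. For instance, the choice
\[
 \alpha=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 \beta=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\quad \gamma=0,\quad
 \delta=\begin{pmatrix}1&0\\0&0\end{pmatrix}
\]
gives the invariants $xy+z$, $(x+y)z$ and the involutions of
\cite[Example 3]{Adler}.
\end{example}

\begin{example}{\bf QRT mappings of genus $g$.}
Omit $W$ and $z$, and let $Q_0$ run over a generic linear system of quadrics
of projective dimension $g(g+1)/2$. The condition $Q_0|_\ell=0$ again
determines $\lambda$ rationally. The proof of Theorem \ref{th:main} gives two
involutions $R_1,R_2$ in dimension $g(g+3)/2$, whose product is a shift on
Jacobians of genus $g$. For $g=1$ this is the QRT map as presented in
\cite[\S3]{ASW}.
\end{example}

\begin{example}{\bf Enlarged group.}
By (\ref{RD}), each further point $c_i$ of $C$ defined over $\CC(\lambda)$
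gives a further involution $R_i=\tau_{c_i}$ with the same invariants, and any
three of the involutions satisfy (\ref{Rid}). Marked points also give the
commuting maps in \cite{KV,NY}. We show that the present family has room for
$2g+5$ of them.
\end{example}

\begin{theorem}\label{th:rank}
For every $g$ there is an admissible $\cA$ whose triad extends to involutions
$R_1,\dots,R_{2g+5}$ which preserve $\lambda$ and generate
$\ZZ^{2g+4}\rtimes\ZZ_2$.
\end{theorem}
\begin{proof}
Take a double cover $C\to\PP^1$ of genus $g$, and choose the coordinate $s$
so that $s=0,\infty$ are very general points. Then $C$ is $\mu^2=\chi(s)$,
where $\chi$ is monic of degree $2n$ with distinct nonzero roots. We use the
standard model of a pencil (cf.\ the construction of Elkies in
\cite[\S2.1]{Wang}). Let $U=\CC[t]/(\chi)$, let $(\phi,\psi)$ be the
coefficient of $t^{2n-1}$ in $\phi\psi\bmod\chi$, and let
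$Q_0(\phi)=(t\phi,\phi)$. Denote by $\ell_0\subset x_0$ the spaces of
polynomials of degree at most $n-2$ and $n-1$. For $c=(s,\mu)\in C$ put
\[
 v_c=\frac{\chi(t)-\chi(s)}{t-s}+\mu t^{n-1},\qquad \Pi_c=\ell_0+\CC v_c.
\]
In $U$ we have $(t-s)v_c=\mu(t-s)t^{n-1}-\mu^2$. It follows that $\Pi_c$ is a
generator of $Q_s$, and this identifies $C$ with the curve of rulings. Fix a
point $c_0=(0,\mu_0)$ and put $\Pi=\Pi_{c_0}$.

{\em A transversal point.} Split $\chi=\chi_+\chi_-$ into monic factors of
degree $n$ with $\chi_+(0)\ne\chi_-(0)$; this can be achieved by exchanging
two roots if necessary. Let $\varepsilon\in U$ equal $\pm1$ modulo
$\chi_\pm$. Multiplication by $\varepsilon$ preserves the pencil, so
$\ell=\varepsilon\ell_0$ lies in $F$. If $\psi'=\varepsilon\psi$ and both
have degree at most $n$, then $\psi'\mp\psi$ is a constant multiple of
$\chi_\pm$. Neither $\chi_+$ nor $\chi_-$ lies in $x_0$. Neither lies in
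$t\Pi$, which is spanned by $t,\dots,t^{n-1}$ and $t^n-\mu_0$, because
$\chi_+(0)$ and $\chi_-(0)$ are distinct and have product $\mu_0^2$. Hence
\begin{equation}\label{transv}
 \ell\cap x_0=0,\qquad \Pi\cap\varepsilon\Pi=0.
\end{equation}
Choose an isometry $A_0:(U,Q_0)\to W$ such that $z=A_0\varepsilon\Pi$ lies in
$S_3$. Then $A_0$ is regular and $m=(\ell,z)\in F_{A_0}$.

{\em Extension of quadratic forms.} The space $\ell$ embeds in $U/\ell_0$
with codimension $2$. So the quadratic forms on $U/\ell_0$ which vanish on
$\ell$ make up a space $\mathcal K$ of dimension $2n+1$. We claim that no
nonzero form in $\mathcal K$ vanishes at all $v_c$. In suitable coordinates
\[
 v_c=(1,s,\dots,s^{n-1},\nu),\qquad \nu=\mu+\rho(s),\quad\deg\rho=n,
\]
where the first $n$ entries are coordinates on $U/x_0$. The value of a
quadratic form at $v_c$ is $a\nu^2+\phi(s)\nu+\psi(s)$, with $a$ constant and
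$\deg\phi<n$. If it vanishes on $C$, then the coefficient $2a\rho+\phi$ of
$\mu$ vanishes. So $a=0$, $\phi=0$, and the form comes from $U/x_0$. There
$\ell$ is a hyperplane by (\ref{transv}), so the form is a product of linear
forms. The curve $(1,s,\dots,s^{n-1})$ lies in no hyperplane, and the claim
follows.

By (\ref{transv}) we also have $v_{c_0}\notin\ell+\ell_0$. Therefore, for
very general points $c_4,\dots,c_{2n+3}$, the $2n+1$ vectors
$v_{c_0},v_{c_4},\dots,v_{c_{2n+3}}$ impose independent conditions on
$\mathcal K$. Consequently every quadratic form on $\ell$ extends to a form
on $U$ which vanishes on $\Pi$ and on all $\Pi_{c_i}$, $i\ge4$.

{\em The linear system.} The formula $B(u,u')=(Du,A_0u')$ identifies
operators $D:U\to A_0\Pi$ with bilinear forms on $U\times U/\Pi$. Let
$\mathcal D$ be the space of those $D$ for which $B(u,u)$ vanishes on all
$\Pi_{c_i}$, $i\ge4$. The image of $D$ in $E_m$ is the restriction of $B$ to
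$\ell\times\varepsilon\Pi$. All skew forms on $U/\Pi\cong\varepsilon\Pi$
belong to $\mathcal D$, and they give all elements of $E_m$ which are skew on
$\ell\times\ell$. The symmetric part on $\ell\times\ell$ is arbitrary by the
previous step, since every quadratic form vanishing on $\Pi$ can be written
as $B(u,u)$. Thus $\mathcal D\to E_m$ is onto. Choose
$A_1,\dots,A_r\in\mathcal D$ which induce a basis of $E_m$. Together with
$A_0$ they span an admissible $\cA$.

For $A=A_0+D$ we have $(Au,Au)=Q_0(u)+2B(u,u)$. So for every $\lambda$ the
space $\Pi_{c_i}$ remains a generator of the member of the pencil with
parameter $s(c_i)$. Its ruling is a point defined over $\CC(\lambda)$, and it
gives the involution $R_i$.

It remains to show that $[\sum k_ic_i]\ne0$ whenever $\sum k_i=0$ and
$k\ne0$. It is enough to do so at $A_0$. There $c_1,c_3,c_4,\dots$ are very
general points of $C$, and $c_2$ is conjugate to $c_1$. As a function of
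these points, the class is constant only if $k_1=k_2$ and $k_i=0$ for
$i\ge3$, which forces $k=0$. Hence the products $R_iR_j$ generate a free
abelian group of rank $2n+2=2g+4$.
\end{proof}

%-------------------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{QRT} G.R.W.~Quispel, J.A.G.~Roberts, C.J.~Thompson.
 Integrable mappings and soliton equations II.
 {\em Physica D \bfseries 34} (1989) 183--192.

\bibitem{Adler} V.E.~Adler.
 On a class of third order mappings with two rational invariants,
 arXiv:nlin/0606056.

\bibitem{Kassotakis} P.~Kassotakis.
 Invariants in separated variables: Yang--Baxter, entwining and transfer maps.
 {\em SIGMA \bfseries 15} (2019) 048.

\bibitem{BH} M.~Bhargava, W.~Ho.
 Coregular spaces and genus one curves, arXiv:1306.4424.

\bibitem{Tsuda} T.~Tsuda.
 Integrable mappings via rational elliptic surfaces.
 {\em J. Phys. A \bfseries 37} (2004) 2721--2730.

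\bibitem{DSW} A.~Dzhamay, A.~Stokes, R.~Willox.
 Staircase reductions of the discrete KdV equation as pseudo-automorphisms in
 arbitrarily high dimension, arXiv:2612.09364.

\bibitem{ASW} J.~Alonso, Yu.B.~Suris, K.~Wei.
 A three-dimensional generalization of QRT maps, arXiv:2207.06051.

\bibitem{AS} J.~Alonso, Yu.B.~Suris.
 Geometry of two- and three-dimensional integrable systems related to affine
 Weyl groups $W(E_8^{(1)})$ and $W(E_7^{(1)})$, arXiv:2602.21391.

\bibitem{KV} V.B.~Kuznetsov, P.~Vanhaecke.
 B\"acklund transformations for finite-dimensional integrable systems: a
 geometric approach.
 {\em J. Geom. Phys. \bfseries 44} (2002) 1--40.

\bibitem{NY} H.~Nagao, Y.~Yamada.
 Study of $q$-Garnier system by Pad\'e method, arXiv:1601.01099.

\bibitem{Reid} M.~Reid.
 The complete intersection of two or more quadrics.
 PhD thesis, Cambridge, 1972.

\bibitem{Donagi} R.~Donagi.
 Group law on the intersection of two quadrics.
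 {\em Ann. Scuola Norm. Sup. Pisa (4) \bfseries 7} (1980) 217--239.

\bibitem{DR} V.~Dragovi\'c, M.~Radnovi\'c.
 Hyperelliptic Jacobians as billiard algebra of pencils of quadrics: beyond
 Poncelet porisms.
 {\em Adv. Math. \bfseries 219} (2008) 1577--1607.

\bibitem{Wang} X.~Wang.
 Maximal linear spaces contained in the base loci of pencils of quadrics,
 arXiv:1302.2385.

\bibitem{Totaro} B.~Totaro.
 Hilbert's fourteenth problem over finite fields, and a conjecture on the
 cone of curves, arXiv:0808.0695.

\bibitem{Zarhin} Yu.G.~Zarhin.
 Hyperelliptic Jacobians without complex multiplication.
 {\em Math. Res. Lett. \bfseries 7} (2000) 123--132.

\bibitem{Vanhaecke} P.~Vanhaecke.
 {\em Integrable systems in the realm of algebraic geometry.}
 Lecture Notes in Math. 1638, Springer, 2001.

\end{thebibliography}
\end{document}
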